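\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\VV}{\mathsf V}
\newcommand{\LL}{\mathrel{\mathcal L}}
\newcommand{\JJ}{\mathrel{\mathcal J}}
\newcommand{\tht}{\mathrel{\theta}}
\newcommand{\lam}{\mathrel{\lambda}}
\newcommand{\down}{{\downarrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\dom}{\operatorname{dom}}

\title{The Tamura--Shafer Problem for Pseudovarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

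\begin{document}

\begin{abstract}
A class of semigroups is globally determined if any two of its members with isomorphic power semigroups are isomorphic. We find all globally determined pseudovarieties of finite semigroups. They are those that omit two nilpotent semigroups, of orders three and four, or equivalently those contained in one of four explicit pseudovarieties. In particular, finite commutative semigroups are not globally determined, but those in which every square is regular are. Singletons need not be preserved in any of the four positive cases. We obtain the isomorphisms instead from parity tests, a counting argument for finite systems of maps, and a comparison of the two union operations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nonempty subsets of a semigroup \(S\) form its \emph{power semigroup} \(\Pow(S)\), with product
\[
XY=\{xy:x\in X,\ y\in Y\}.
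\]
A class is \emph{globally determined} if \(\Pow(S)\cong\Pow(T)\) implies \(S\cong T\) for all its members \(S,T\). The problem of finding such classes goes back to Tamura and Shafer~\cite{TamuraShafer}.

Mogiljanskaja~\cite{Mogiljanskaja} found nonisomorphic infinite semigroups with isomorphic power semigroups. The known globally determined classes include semilattices~\cite{Kobayashi}, finite regular semigroups~\cite{Yamaoka}, completely regular semigroups under the generalized continuum hypothesis~\cite{YuZhao}, inverse semigroups~\cite{LiuTringali}, cancellative semigroups~\cite{LTWcanc}, and, by a theorem of Damele and Loi~\cite{DameleLoi}, all monoids. The case of finite semigroups~\cite[Problem~5.1]{Lyapin} stayed open until Li, Tringali and Wang~\cite{LTW} constructed a noncommutative counterexample.

It remains to locate the boundary between these two kinds of behaviour. The standard classes in finite semigroup theory are the \emph{pseudovarieties}, that is, the classes of finite semigroups closed under subsemigroups, homomorphic images and finite direct products. We solve the problem for all of them. Write \(x^\omega\) for the idempotent power of \(x\), and put \(x^{\omega+k}=x^\omega x^k\). Let
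\[
N_3=\{a,a^2,0\},\qquad N_4=\{a,b,ab,0\}
\]
be the semigroups whose only nonzero products are \(a\cdot a\) and \(a\cdot b\), respectively.

\begin{mainthm}\label{thm:main}
For a pseudovariety \(\VV\) of finite semigroups, the following are equivalent.
\begin{enumerate}
\item[(i)] \(\VV\) is globally determined.
\item[(ii)] \(\VV\) contains neither \(N_3\) nor \(N_4\).
\item[(iii)] One of the following four conditions holds throughout \(\VV\):
\begin{gather}
xy=(xy)^{\omega+1},\label{eq:I}\\
xy=xy^{\omega+1},\label{eq:II}\\
xy=x^{\omega+1}y,\label{eq:III}\\
xy=yx\quad\text{and}\quad x^2=x^{\omega+2}.\label{eq:IV}
\end{gather}
\end{enumerate}
\end{mainthm}

The example of~\cite{LTW} lies in the pseudovariety generated by \(N_4\). The other obstruction requires a commutative example.

\begin{mainthm}\label{thm:comm}
There are nonisomorphic finite commutative semigroups \(S,T\), in which every product of three elements is zero, such that \(\Pow(S)\cong\Pow(T)\).
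\end{mainthm}

Most of the work lies in the implication (iii)\(\Rightarrow\)(i). Each of \eqref{eq:I}--\eqref{eq:III} covers all finite completely regular semigroups, and each of the four conditions allows semigroups that are neither regular nor monoids. An isomorphism \(\Phi:\Pow(S)\to\Pow(T)\) can move singletons in all four cases. Left zero semigroups show this for the first three, and the monoids of~\cite[Section~9.3]{DameleLoi} for the last.

\subsection*{The method}
Counting the solutions of \(XY=Z\) is an established way of extracting information from \(\Pow(S)\); see~\cite{LiTringali,DameleLoi,LTWcanc}. We use the \emph{parity} of this number. It recognises the rectangular bands in an arbitrary finite semigroup, and this determines the images of regular singletons up to a controlled ambiguity.

Under \eqref{eq:I}--\eqref{eq:III}, multiplication is then encoded by a system of maps. We prove that such a system is determined by its action on subsets. The proof is a triangular count of substructures, in the tradition of Lov\'asz~\cite{Lovasz}, and does not identify the singletons.

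Under \eqref{eq:IV}, we pull the union of \(\Pow(T)\) back to \(\Pow(S)\):
\[
X\vee Y=\Phi^{-1}\bigl(\Phi(X)\cup\Phi(Y)\bigr).
\]
Multiplication distributes over both \(\cup\) and \(\vee\). Expanding one product in two orders, as in the argument of Eckmann and Hilton~\cite{EH}, shows that the two unions agree often enough for us to count the elements with a prescribed action.

\subsection*{Organization and scope}
Section~\ref{sec:regular} concerns arbitrary finite semigroups, and Section~\ref{sec:systems} contains the counting argument. Sections~\ref{sec:noncomm} and~\ref{sec:comm} prove the positive results. Theorem~\ref{thm:comm} is proved in Section~\ref{sec:example}, which can be read independently, and Theorem~\ref{thm:main} in Section~\ref{sec:completion}.

Theorem~\ref{thm:main} compares two members of one pseudovariety. It does not classify the individual finite semigroups that are determined by their power semigroups.

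\section{Recognising rectangular bands and regular elements}\label{sec:regular}

\subsection{Conventions and two elementary tests}

All semigroups are finite from now on. In Sections~\ref{sec:regular}, \ref{sec:noncomm} and~\ref{sec:comm}, \(\Phi:\Pow(S)\to\Pow(T)\) is an isomorphism. Whatever we prove for \(\Phi\) also applies to \(\Phi^{-1}\). We often write \(x\) for \(\{x\}\), and \(H_e\) denotes the maximal subgroup at an idempotent \(e\). Besides basic facts on Green's relations, we use the following result.

\begin{theorem}[Damele and Loi {\cite[Theorem~1]{DameleLoi}}]\label{thm:DL}
Let \(M,M'\) be monoids and \(\varphi:\Pow(M)\to\Pow(M')\) an isomorphism. There is an isomorphism \(f:M\to M'\) such that \(\varphi(X)=f[X]\) whenever \(X\) is a regular singleton, a pair \(\{1,a\}\) with \(a\) a nonunit, or a submonoid.
\end{theorem}

Call \(x,x'\) \emph{twins} if \(xu=x'u\) and \(ux=ux'\) for all \(u\). This relation is a congruence.

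\begin{lemma}\label{lem:twins}
Let \(f:S\to T\) be a bijection. Suppose that \(f(xy)\) and \(f(x)f(y)\) are always twins, and that \(xy=x'y'\) if and only if \(f(x)f(y)=f(x')f(y')\). Then \(S\cong T\).
\end{lemma}

\begin{proof}
The rule \(f(xy)\mapsto f(x)f(y)\) is a partial injection of \(T\) that preserves each twin class. Extend it to a permutation \(p\) with the same property. Then \(pf(x)\,pf(y)=f(x)f(y)=pf(xy)\).
\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that \(\Phi\) maps the nonempty subsets of \(B\subseteq S\) onto those of \(B'\subseteq T\), and that \(\Phi(b)=b'\) for points \(b\in B\), \(b'\in B'\). For \(V\in\Pow(S)\), we have \(bV\subseteq yV\) for all \(y\in B\) if and only if \(b'\Phi(V)\subseteq y\Phi(V)\) for all \(y\in B'\).
\end{lemma}

\begin{proof}
Call \(Z\) odd if \(YV=Z\) has an odd number of nonempty solutions \(Y\subseteq B\). It suffices to show that the first condition holds exactly when \(bV\) is the only odd set. If it holds, adding or removing \(b\) pairs off the sets \(Y\ne\{b\}\) without changing \(YV\). Conversely, every minimal member of \(\{yV:y\in B\}\) is odd, since it has \(2^k-1\) solutions for some \(k\ge1\).
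\end{proof}

\subsection{Rectangular bands}

The idempotents of \(\Pow(S)\) are subsemigroups of \(S\). We order them by \(H\le F\) if \(HF=FH=H\), and call \(E,H\) \emph{conjugate} if \(E=AB\) and \(H=BA\) for some \(A,B\).

\begin{lemma}\label{lem:bands}
The map \(\Phi\) sends rectangular subbands of \(S\) to rectangular subbands of \(T\).
\end{lemma}

\begin{proof}
We first show that an idempotent \(E\in\Pow(S)\) is a simple semigroup if and only if \(XE=E\) has an odd number of solutions.

If \(E\) is not simple, take \(g\in E\) outside its minimal ideal and \(z\in gE\) inside that ideal. Every solution \(X\) contains an \(x\) with \(g\in xE\). Then \(x\ne z\) and \(zE\subseteq xE\), so adding or removing \(z\) pairs off the solutions.

If \(E\) is simple, it is the disjoint union of its minimal right ideals, and every set \(xE\) contained in \(E\) is a union of them. By inclusion--exclusion the number of solutions is congruent modulo \(2\) to \(\sum_U2^{n(U)}\). Here \(U\) runs over all such unions and \(n(U)=|\{x\in S:xE\subseteq U\}|\). Only \(U=\varnothing\) has \(n(U)=0\), so the sum is odd.

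Next, a simple \(E\) fails to be a rectangular band if and only if there are an idempotent \(H\) conjugate to \(E\) and an idempotent \(F>H\) such that all idempotents in the interval \([H,F]\) are simple. If \(E\) is not a rectangular band, choose an idempotent \(e\in E\) and take the nontrivial group \(H=(eE)(Ee)\) and \(F=\{e\}\). The interval consists of subgroups of \(H\).

Conversely, let \(E=AB\) be a rectangular band, \(e\in E\), and let \(H=BA\) be idempotent. Then \(H=(BEe)(eEA)\) and \((eEA)(BEe)=\{e\}\), so \(H\) is a rectangular band. If \(F\ge H\), then \(F\cup H\) lies in \([H,F]\) and has \(H\) as an ideal. If it is simple, then \(F\subseteq H\). Now \(FH=HF=H\) shows that the subband \(F\) meets every row and column of \(H\), whence \(F=H\).

Both tests are preserved by \(\Phi\).
\end{proof}

\subsection{The images of regular singletons}

Write \(a\tht b\) if \(xay=xby\) for all \(x,y\). This is a congruence. We use the same notation when \(a\) or \(b\) is a nonempty subset of a \(\theta\)-class.

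For each idempotent \(e\in S\), fix a point \(e'\) of the rectangular band \(E=\Phi(e)\). Since \(Ee'E=E\) and \(e'Ee'=e'\), the maps
\[
\begin{aligned}
\Phi_e&:\Pow(Se)\to\Pow(Te'),& Z&\mapsto\Phi(Z)e',\\
\varphi_e&:\Pow(eSe)\to\Pow(e'Te'),& Y&\mapsto e'\Phi(Y)e'
\end{aligned}
\]
are a bijection and an isomorphism, respectively, and
\begin{equation}\label{eq:local-action}
\Phi_e(ZY)=\Phi_e(Z)\varphi_e(Y).
\end{equation}

\begin{proposition}\label{prop:theta}
If \(r\in S\) is regular, then \(\Phi(r)\) lies in one \(\theta\)-class. The nonempty subsets of that class are the images of the nonempty subsets of the class of \(r\).
\end{proposition}

\begin{proof}
Let \(e\) be idempotent. Call \(Y\) \emph{\(e\)-based} if \(eY=e\) and \(Ye=Y\), and let \(\mu(Y)\) be the size of a largest fibre of \(X\mapsto XY\). Such a \(Y\) fixes every point of \(Se\) on the right. Hence \(X\mapsto X\cup(Se\setminus Z)\) injects the fibre over \(Z\) into the fibre over \(Se\), and
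\[
\mu(Y)=|\{X:XY=Se\}|.
\]
If \(Y_1,Y_2\) are \(e\)-based and \(xY_1\subseteq xY_2\) for all \(x\), it follows that \(\mu(Y_1)\le\mu(Y_2)\). The inequality is strict if \(xY_1\ne xY_2\) for some \(x\), as the set \(X=\{x\}\cup(Se\setminus xY_2)\) shows.

Put \(E=\Phi(e)\), \(E_1=\Phi^{-1}(e'E)\) and \(Y=e\cup E_1\). The sets \(E_1,Y\) are \(e\)-based, and \(E_1\vee e=e\). For any \(X\), multiplying \(X\vee Xe\) on the right by \(e\) or by \(E_1\) gives \(Xe\). Therefore
\[
XY\vee Xe=(X\vee Xe)Y=Xe.
\]
Thus \(x\Phi(Y)\subseteq xE\) for all \(x\in T\). The sets \(\Phi(Y)e'\) and \(Ee'\) are \(e'\)-based, so
\[
\mu(Y)=\mu(\Phi(Y)e')\le\mu(Ee')=\mu(e).
\]
As \(e\in Y\), this forces \(xY=xe\), and hence \(xE_1=xe\), for all \(x\in S\). In \(T\) we obtain \(xe'E=xE\), and dually \(Ee'y=Ey\). So \(xEy=xe'Ee'y=xe'y\), which proves the first assertion for idempotents.

For a regular \(r\) with inverse \(s\), we repeat a calculation from~\cite[Proposition~3.2]{DameleLoi} modulo \(\theta\). Let \(A,B\) be the images of \(\Phi(r),\Phi(s)\) in \(T/\theta\). Then \(AB=\{p\}\) and \(BA=\{q\}\) with \(p,q\) idempotent, and \(pA=A=Aq\). For \(a,a_1\in A\) and \(b\in B\) we get \(a=aq=aba_1=pa_1=a_1\).

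Finally, \(X\) lies in the class of \(r\) exactly when \(YXZ=YrZ\) for all \(Y,Z\in\Pow(S)\).
\end{proof}

Applying this to \(\Phi^{-1}\) shows that every idempotent \(k\in T\) satisfies \(k\tht\Phi(e)\) for an idempotent \(e\in S\), namely any \(e\in\Phi^{-1}(k)\). For \(p,q\in T\) it follows that
\begin{equation}\label{eq:regular-test}
\begin{gathered}
p\Phi(e)=q\Phi(e)\text{ for all idempotents }e\in S\\
\Longleftrightarrow\quad ps=qs\text{ for all regular }s\in T.
\end{gathered}
\end{equation}

\section{Reconstructing a system of maps}\label{sec:systems}

A \emph{system} consists of the following finite data.
\begin{itemize}
\item A set \(A\) of \emph{points}, covered by subsets \(U_j\).
\item Disjoint sets \(A_i\) of \emph{values}, and for each \(i\) a family of maps \(A\to A_i\), written \(x\mapsto xt\) for \(t\in\Omega_i\), whose images cover \(A_i\).
\item A positive integer \(\wt(z)\) for each value \(z\).
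\end{itemize}
A value is \emph{light} if its weight is \(1\), and \emph{heavy} otherwise. We require that for every light \(z\in A_i\) there is a point \(x\) such that \(t^{-1}(z)=\{x\}\) for all \(t\in\Omega_i\).

Put \(\wt(Z)=\prod_{z\in Z}\wt(z)\). Let \(\QQ(A)\) be the family of nonempty sets contained in some \(U_j\).

\begin{proposition}\label{prop:systems}
Let \(A,B\) be systems with the same index sets and the same number of points, and denote the distinguished subsets of \(B\) by \(U_j'\). Suppose that a bijection \(\Psi:\QQ(A)\to\QQ(B)\) satisfies, for all \(i,j\) and \(t,s\in\Omega_i\),
\begin{enumerate}
\item[(a)] \(X\subseteq U_j\) if and only if \(\Psi(X)\subseteq U'_j\);
\item[(b)] \(Xt=Ys\) if and only if \(\Psi(X)t=\Psi(Y)s\);
\item[(c)] \(\wt(Xt)=n\) if and only if \(\wt(\Psi(X)t)=n\), whenever \(n\) is \(1\) or the weight of a value in \(A_i\) or \(B_i\).
\end{enumerate}
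Then the systems are isomorphic. In particular there is a bijection \(f:A\to B\) such that \(f[U_j]=U_j'\), and \(xt=ys\) if and only if \(f(x)t=f(y)s\).
\end{proposition}

\begin{proof}
The \emph{closure} of a set \(X\) of points consists of all points whose heavy values are all values of points of \(X\). A closed set is itself a system. The \emph{type} of a point \(x\) is the partial function \(t\mapsto xt\), defined where \(xt\) is heavy.

For a nonempty set \(J\) of indices put \(U_J=\bigcap_{j\in J}U_j\). In a system \(F\), let \(m_F(\tau,J)\) be the number of points of type \(\tau\) in \(U_J\). The heavy values, their weights and these numbers determine \(F\) up to isomorphism, by inclusion--exclusion and the condition on light values. Set
\[
\rho(F)=\sum_z(\wt(z)-1),\qquad s_n(F)=\sum_{|\dom\tau|=n}\ \sum_Jm_F(\tau,J),
\]
where \(z\) runs over the values of \(F\).

\medskip\noindent
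\emph{Patterns.}
Let \(\delta_J(X)\) count the nonempty \(Y\subseteq U_J\) such that \(Yt=Xt\) whenever \(\wt(Xt)>1\), and \(\wt(Yt)=1\) for all other \(t\). Every such \(Y\) lies in the closure of \(X\). For \(x\in U_J\) of type \(\tau\) in \(F\), we have \(\delta_J(\{x\})=2^{m_F(\tau,J)}-1\).

Let \(F\) be a nonempty closed subsystem of \(A\) or \(B\). An \emph{\(F\)-pattern} in a system \(C\) is a map \(\phi:F\to\QQ(C)\) such that, for all points and indices,
\[
\begin{gathered}
x\in U_j\Rightarrow\phi(x)\subseteq U_j,\qquad xt=ys\Rightarrow\phi(x)t=\phi(y)s,\\
\wt(\phi(x)t)=\wt(xt),\qquad\delta_J(\phi(x))=\delta_J(\{x\}).
\end{gathered}
\]
By (a)--(c), \(A\) and \(B\) have equally many \(F\)-patterns. Let \(c(F,C)\) count the patterns in \(C\) for which \(\bigcup_x\phi(x)\) has closure \(C\), and let \(n_A(C)\) count the closed subsystems of \(A\) isomorphic to \(C\). Grouping the patterns by this closure gives
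\begin{equation}\label{eq:triangular}
\sum_Cc(F,C)\bigl(n_A(C)-n_B(C)\bigr)=0,
\end{equation}
where \(C\) runs over the isomorphism classes of nonempty closed subsystems of \(A\) or \(B\). The pattern \(x\mapsto\{x\}\) shows that \(c(F,F)>0\).

\medskip\noindent
\emph{Triangularity.}
Suppose \(c(F,C)>0\) and \(C\not\cong F\). We claim that either \(\rho(C)<\rho(F)\), or \(\rho(C)=\rho(F)\) and \((s_n(C))_{n\ge0}\) is lexicographically larger than \((s_n(F))_{n\ge0}\).

Take a pattern \(\phi\) counted by \(c(F,C)\). For a value \(z=xt\) of \(F\), the set \(Z=\phi(x)t\) depends only on \(z\), and
\[
\sum_{z'\in Z}(\wt(z')-1)\le\wt(Z)-1=\wt(z)-1,
\]
with equality only if \(Z\) has at most one heavy value. These sets \(Z\) cover the heavy values of \(C\), so \(\rho(C)\le\rho(F)\).

Assume equality. Then \(\phi\) induces a weight-preserving bijection between the heavy values of \(F\) and \(C\), by which we identify them. The type of \(x\) is now the union of the types of the points of \(\phi(x)\). Let \(n\) be the least size of a type for which \(m_F\) and \(m_C\) differ. It suffices to prove that \(m_F(\tau,J)=m_C(\tau,J)\) whenever \(\tau\) has size \(n\) and \(m_F(\tau,J)>0\).

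Choose \(x\in U_J\) of type \(\tau\) in \(F\). Put \(X=\phi(x)\), and let \(X_0\) consist of the points of \(X\) whose type is not \(\tau\). The types in \(X_0\) form a chain. Indeed, let \(\sigma\) be one of them. By the choice of \(n\), some \(x_0\in F\) has type \(\sigma\), and then \(\phi(x_0)t=Xt\) for \(t\in\dom\sigma\). If \(b\in X_0\) and \(bt\) is heavy for all these \(t\), the type of \(b\) contains \(\sigma\). Otherwise some such \(bt\) is light and has \(b\) as its only preimage. Then \(b\in\phi(x_0)\), and the type of \(b\) is contained in \(\sigma\).

So \(X_0\) is empty, or the union of its types is not \(\tau\). Now consider a set \(Y\) counted by \(\delta_J(X)\). Its points have types contained in \(\tau\). A point whose type is properly contained in \(\tau\) has a light value at some \(t\in\dom\tau\), so it lies in \(Y\) exactly when it lies in \(X\). Hence the sets \(Y\) are precisely the unions of \(X_0\) with a nonempty set of points of type \(\tau\) in \(U_J\). Thus \(\delta_J(X)=2^{m_C(\tau,J)}-1\), and the claim follows.

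The equations \eqref{eq:triangular} are therefore triangular with nonzero diagonal. So \(n_B(A)=n_A(A)=1\), and \(|A|=|B|\) gives \(A\cong B\).
\end{proof}

\section{Products controlled by regular elements}\label{sec:noncomm}

Assume that \(S\) and \(T\) both satisfy \eqref{eq:I}, or both satisfy \eqref{eq:II}. In either case every regular element lies in a subgroup and the regular elements form a right ideal. Under \eqref{eq:II} this holds because \(z=ez\) implies \(z=ez^{\omega+1}=z^{\omega+1}\). Consequently every \(r\LL e\), with \(e\) idempotent, has the form \(kg\) with \(k\LL e\) idempotent and \(g\in H_e\).

\subsection{The two systems}

We make \(S\) and \(T\) into systems to which Proposition~\ref{prop:systems} applies, with \(\Psi\) the restriction of \(\Phi\). The sets of values below are regarded as disjoint.

\medskip\noindent
\emph{Translations.}
For each idempotent \(e\), take the family of surjections \(S\to Se\), \(x\mapsto xr\), indexed by \(r\LL e\). On \(T\) take the maps \(x\mapsto x\tilde r\), where \(\tilde r\in\Phi(r)e'\). Proposition~\ref{prop:theta} gives
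\[
\Phi_e(Xr)=\Phi(X)\tilde r.
\]
So these maps are onto \(Te'\), and (b) holds. By Theorem~\ref{thm:DL}, \(\varphi_e\) matches \(H=H_e\) with \(H_{e'}\) and matches their singletons. It also matches their nonempty subsets, which are the solutions of \(YH=H\). Call a value \emph{moved} if it is not fixed by the right action of this group. Define
\[
\wt(z)=\epsilon(z)\prod_t\bigl(2^{|t^{-1}(z)|}-1\bigr),
\]
where \(t\) runs over the family, \(\epsilon(z)=2\) if \(z\) is moved, and \(\epsilon(z)=1\) otherwise.

In both semigroups the map indexed by an idempotent \(k\) fixes every value. By \eqref{eq:local-action}, the map indexed by \(kg\) is this map followed by the action of \(g\). Hence a light value is its own unique preimage under all maps of the family, as required.

For (c), note that \(\prod_{z\in Z}(2^{|t^{-1}(z)|}-1)\) counts the solutions of \(Xt=Z\), so it is preserved by \(\Phi_e\). No value has weight divisible by \(4\). It therefore suffices to show that \(\Phi_e\) preserves the number of moved values of \(Z\) when that number is at most one.

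Let \(b=|\{Zg:g\in H\}|\) and \(\mathcal X=\{X\in\Pow(Se):XH=ZH\}\). If \(Z\) has at most one moved value, then
\begin{equation}\label{eq:one-moved}
\mathcal X=\{ZY:Y\in\Pow(H)\}\quad\text{and}\quad|\mathcal X|=2^b-1,
\end{equation}
and it has none exactly when \(b=1\). Conversely, assume \eqref{eq:one-moved}. Every transversal of the orbits \(O\subseteq ZH\) contains some \(Zg\), hence equals it. So \(b=\prod|O|\). But \(|\mathcal X|=\prod(2^{|O|}-1)\), which is less than \(2^b-1\) if two orbits are nontrivial. Thus \eqref{eq:one-moved} is the required test, and it is preserved by \eqref{eq:local-action}.

We also include the dual families of left translations.

\medskip\noindent
\emph{Further maps under \eqref{eq:II}.}
For an idempotent \(a\), put \(W_a=\{y:aya=a\}\). This is a union of \(\theta\)-classes, and \(\Phi\) matches its nonempty subsets with those of \(W_{a'}\). For \(Z\in\Pow(S)\), let \(\kappa_Z\) be the equivalence \(ZaY=ZaY_1\) on these subsets. Since \((zay)a=za\), we have
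\[
zaY=\{v\in ZaY:va=za\}\quad(z\in Z),
\qquad\text{so}\qquad\kappa_Z=\bigcap_{z\in Z}\kappa_z.
\]
The relations \(\kappa_Z\) form a semilattice under intersection. The same holds for \(a'\) in \(T\), and \(\Phi\) carries \(\kappa_Z\) to \(\kappa_{\Phi(Z)}\).

If \(\kappa\) is not an intersection of strictly larger members of this semilattice, then \(\kappa=\kappa_z\) and \(\Phi(\kappa)=\kappa_{\tilde z}\) for points \(z\in S\), \(\tilde z\in T\). For each \(a\) and each such irreducible \(\kappa\), add a family consisting of one map. On \(S\) it sends \(y\in W_a\) to \(zay\), and all other points to a new value \(*\). On \(T\) use \(\tilde z,a'\) in the same way. Give \(*\) weight \(2\), and give any other value with \(n\) preimages weight \(2^n-1\). For \(Y\subseteq W_a\), the weight of \(Yt\) is the size of the \(\kappa\)-class of \(Y\). So (b) and (c) hold for sets that lie in one \(\theta\)-class.

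\medskip\noindent
\emph{Distinguished subsets.}
Consider the following subsets of \(S\):
\begin{itemize}
\item \(S\), and the \(\theta\)-classes of regular elements;
\item \(\{x:xe=xek\}\) for idempotents \(e,k\) with \(ke=k\), and their duals;
\item under \eqref{eq:II}, the sets \(\{z:\kappa_z\supseteq\kappa_Z\}\), for all \(a\) and \(Z\).
\end{itemize}
Each defining condition holds for a set exactly when it holds for all its points. The same is true of its image under \(\Phi\), which defines the corresponding subset of \(T\). For the second item, note that \(X\Phi(e)=X\Phi(e)\Phi(k)\) is equivalent to \(Xe'=Xe'(k'e')\), and that \(k'e'\in\Phi(k)\) is idempotent.

Under \eqref{eq:I} these sets are the \(U_j\). Under \eqref{eq:II} every \(\theta\)-class contains a regular element, so \(\Phi\) matches all \(\theta\)-classes. In this case the \(U_j\) are the intersections of the listed sets with the \(\theta\)-classes. In both cases (a) holds.

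\subsection{Recovering the multiplication}

Let \(f:S\to T\) be the bijection given by Proposition~\ref{prop:systems}. For regular \(r,s\) and idempotent \(e\), it satisfies
\begin{align}
xr=ys&\iff f(x)\Phi(r)=f(y)\Phi(s)&&(r\LL s),\label{eq:f1}\\
x\tht r&\implies f(x)\tht\Phi(r),\label{eq:f2}\\
ze=xr&\implies f(z)\Phi(e)=f(x)\Phi(r)&&(re=r),\label{eq:f3}
\end{align}
and their duals. To obtain \eqref{eq:f3}, put \(k=r^\omega\). Then \(ze=zek=xr\) and \(ek\LL r\), so \(f(z)\Phi(e)=f(z)\Phi(ek)=f(x)\Phi(r)\).

Under \eqref{eq:II}, the setwise action of \(f\) carries each irreducible \(\kappa\) to \(\Phi(\kappa)\), hence does so for every \(\kappa_Z\). The last group of distinguished subsets gives \(\kappa_{f(z)}=\Phi(\kappa_z)\). Therefore, for \(y,y_1\in W_a\),
\begin{equation}\label{eq:f4}
zay=zay_1\iff f(z)a'f(y)=f(z)a'f(y_1).
\end{equation}

\begin{lemma}\label{lem:right}
We have \(f(xy)s=f(x)f(y)s\) for every regular \(s\in T\).
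\end{lemma}

\begin{proof}
Fix an idempotent \(e\in S\). Under \eqref{eq:I}, put \(r=ye\). Then \(f(y)\Phi(e)=f(r)\Phi(e)\) by \eqref{eq:f1}, so \eqref{eq:f2} gives
\[
f(x)f(y)\Phi(e)=f(x)\Phi(r).
\]
Under \eqref{eq:II} the same equality holds with \(r=y^{\omega+1}e\), because \(f(y)\tht\Phi(y^{\omega+1})\). In both cases \(r\) is regular and \((xy)e=xr\). Now apply \eqref{eq:f3} and \eqref{eq:regular-test}.
\end{proof}

\begin{proposition}\label{prop:noncomm}
If \(S\) and \(T\) satisfy the same one of \eqref{eq:I}--\eqref{eq:III}, then \(S\cong T\).
\end{proposition}

\begin{proof}
Condition \eqref{eq:III} is dual to \eqref{eq:II}. In the first two cases we check the hypotheses of Lemma~\ref{lem:twins}.

\medskip\noindent
\emph{Condition \eqref{eq:I}.}
Write \(p\sim q\) if \(pe=qe\) and \(ep=eq\) for every idempotent \(e\), equivalently for every regular \(e\). If \(p\sim q\) are regular, then
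\[
p=qp^\omega=q^\omega qp^\omega=q^\omega p=q.
\]
The regular elements form an ideal, so \(\sim\) is a congruence. Since all products are regular, \(\sim\) is the twin relation.

Lemma~\ref{lem:right} and its dual now show that \(f(xy)\) and \(f(x)f(y)\) are twins. By \eqref{eq:f1}, \eqref{eq:regular-test} and their duals, \(f\) and \(f^{-1}\) preserve twins. Two products are equal exactly when they are twins, which gives the second hypothesis.

\medskip\noindent
\emph{Condition \eqref{eq:II}.}
Write \(p\lam q\) if \(pu=qu\) for all \(u\). It suffices to test regular \(u\). So \(f\) and \(f^{-1}\) preserve \(\lambda\), and the elements \(p=f(xy)\), \(q=f(x)f(y)\) satisfy \(p\lam q\).

Put \(a=(xy)^\omega\) and \(r=ax=ax^{\omega+1}\). The dual of \eqref{eq:f3}, applied to \(a(xy)=ry\), gives \(\Phi(a)p=\Phi(r)f(y)\). Since \(\Phi(r)\tht a'f(x)\), we get \(ua'p=ua'q\) for all \(u\in T\). By \eqref{eq:f2}, \(a'p\tht p\), and hence
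\[
ua'p=ua'pp^\omega=upp^\omega=up.
\]
The same holds for \(q\), because \(q\tht p\). Thus \(p,q\) are twins, and \(f\) is a homomorphism modulo twins.

If \(z=xy\) and \(k=y^\omega\), then \(z=zk\) and \(f(x)f(y)=f(x)f(y)f(y)^\omega=f(z)f(k)\). It remains to prove, for \(z=zk\) and \(z_1=z_1k_1\) with \(k,k_1\) idempotent, that
\begin{equation}\label{eq:products}
z=z_1\iff f(z)f(k)=f(z_1)f(k_1).
\end{equation}
Either side implies \(z\lam z_1\), so assume this. Then \(zv\lam z\) for every product \(v\) of copies of \(k,k_1\). Put \(b=(kk_1)^\omega\) and \(a=bk\). The element \(a\) is idempotent, \(ab=b\), and \(a,b\in W_a\). As \(a\) ends in \(k\) and \(b\) ends in \(k_1\),
\[
\begin{aligned}
zaa&=z,& f(z)a'f(a)&=f(z)f(a)=f(z)f(k),\\
zab&=z_1,& f(z)a'f(b)&=f(z)f(b)=f(z_1)f(k_1).
\end{aligned}
\]
So \eqref{eq:products} is an instance of \eqref{eq:f4}.
\end{proof}

\section{Commutative semigroups with regular squares}\label{sec:comm}

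In this section \(S\) and \(T\) satisfy \eqref{eq:IV}. The map \(\pi(x)=x^{\omega+1}\) is a retraction onto the subsemigroup of regular elements. Let \(\Lambda\) be the semilattice of idempotents of \(S\), and put
\[
K=\Lambda S,\qquad S_e=\{x:x^\omega=e\},\qquad\down e=\{k\in\Lambda:k\le e\}.
\]
For a downward closed \(I\subseteq\Lambda\), put \(K_I=IS\). If \(e\) is maximal in \(I\), then \(K_I\cap S_e=H_e\). Every square lies in \(K\).

\subsection{Local units and levels}

By Lemma~\ref{lem:bands}, \(\Phi(e)=e'\) for each \(e\in\Lambda\). Theorem~\ref{thm:DL} gives isomorphisms \(f_e:eS\to e'T\). If \(k\le e\), then \(f_e\) extends \(f_k\). For regular elements use singletons, and for the others use \(\{k,a\}=k\{e,a\}\). Since \(eS\cap kS=ekS\), the maps \(f_e\) combine to a bijection \(f\) from \(K\) to its counterpart in \(T\). For \(a\in eS\) and \(b\in kS\),
\[
f(ab)=f(eka)f(ekb)=e'k'f(a)f(b)=f(a)f(b).
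\]
We identify the two ideals by \(f\). Then \(\Phi\) fixes every regular singleton, every submonoid of \(eS\), and every pair \(\{e,a\}\) with \(a\) a nonunit of \(eS\).

The \emph{level} of \(X\in\Pow(S)\) is
\[
\lev X=\bigcup_{x\in X}\down x^\omega=\{e\in\Lambda:X(eS)=eS\}.
\]
It is preserved by \(\Phi\), and \(XK_I=K_I\) when \(\lev X\supseteq I\). The equation \(XH_e=H_e\) says that \(x^\omega\ge e\) for all \(x\in X\). Adding \(\lev X=\down e\) says that \(X\subseteq S_e\). For \(r\in H_e\), adding further \(Xe=r\) says that \(X\subseteq\pi^{-1}(r)\). All three conditions are therefore preserved.

For \(I\ne\varnothing\) we also have \(\Phi(K_I)=K_I\). Indeed, \(J=\Phi(K_I)\) is idempotent of level \(I\). It contains each maximal \(e\in I\), and hence contains \(eJ=eS\). Conversely, every element of \(J=J^2\) is an arbitrarily long product in \(J\), so it is a multiple of an idempotent of \(J\).

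\begin{lemma}\label{lem:saturation}
\begin{enumerate}
\item[(a)] If \(k\in\Lambda\) and \(V\supseteq kS\), then \(y\Phi(V)\supseteq kS\) for every \(y\in T\) with \(y^\omega\ge k\).
\item[(b)] If the levels of \(W,V\) contain \(I\ne\varnothing\), then \(WV\cup K_I=WV\vee K_I\).
\item[(c)] Suppose \(A_1B_2=A_2B_1=J\), and \(Z_i=A_iB_i\) satisfies \(Z_i\cup J=Z_i\vee J=Z_i\) for \(i=1,2\). Then \(Z_1\cup Z_2=Z_1\vee Z_2\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Lemma~\ref{lem:parity} with \(B=\{y:y^\omega\ge k\}\) and \(b=k\).

For (b), put \(J=K_I\). By (a), the set \(\Phi(WV\cup J)=\Phi(W)\Phi(V\cup J)\) contains \(J\). So \((WV\cup J)\vee J=WV\cup J\), and symmetrically \((WV\vee J)\cup J=WV\vee J\). The two left-hand sides are the two expansions of \((W\cup J)(V\vee J)\).

For (c), expand \((A_1\cup A_2)(B_1\vee B_2)\) in both orders.
\end{proof}

\subsection{Multiplication modulo \(K\)}

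Write \(W\preceq V\) if \(Wy\subseteq Vy\cup K\) for every point \(y\), and write \(\equiv\) for the associated equivalence. Taking \(W=\Phi^{-1}(y\cup K)\) in Lemma~\ref{lem:saturation}(b) shows that
\begin{equation}\label{eq:top}
\Phi(V\cup K)\equiv\Phi(V)\qquad\text{if }\lev V=\Lambda.
\end{equation}
Call \(V\) \emph{null} if \(V^2\subseteq K\). Singletons are null, and \(W\) is null if \(W\preceq V\) with \(V\) null. Let \(\tau(V)\) denote the \(\equiv\)-class of a null set.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item[(a)] The rule \(\tau(V)\mapsto\tau(\Phi(V\cup K))\) is an isomorphism between the posets of classes of null sets.
\item[(b)] \(WY\subseteq K\) if and only if \(\Phi(W)\Phi(Y)\subseteq K\).
\item[(c)] If \(\lev W=I\) and \(WK=K_I\), then
\[
\Phi(W)y\cup K=\Phi(W\cup K)y\cup K\qquad(y\in T,\ y^\omega\in I).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let \(W\preceq V\) be null sets, both containing \(K\). Then \(V^2=WV=K\), so \(\Phi(V)\) is null. For \(y\in T\), the set \(U=\Phi^{-1}(y\cup K)\) satisfies \(U^2=K\). Lemma~\ref{lem:saturation}(c), with \(A_1=W\), \(A_2=B_1=U\) and \(B_2=V\), gives
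\[
WU\vee VU=WU\cup VU=VU.
\]
Hence \(\Phi(W)\preceq\Phi(V)\). The rule is therefore well defined and monotone. By \eqref{eq:top}, the rule for \(\Phi^{-1}\) is its inverse.

(b) If \(WY\subseteq K\), then \(WY\subseteq WY\Lambda\subseteq WK\). So \(W(Y\cup K)=WK\), which gives
\[
WY\subseteq K\implies\Phi(W)\Phi(Y\cup K)\subseteq K.
\]
Assume \(WY\subseteq K\). The same implication for \(\Phi^{-1}\) gives \((Y\cup K)(W\vee K)\subseteq K\), and so \(Y(W\vee K)\subseteq K\). A third application gives \(\Phi(Y)\Phi((W\vee K)\cup K)\subseteq K\). The last factor is equivalent to \(\Phi(W)\) by \eqref{eq:top}. The converse is symmetric.

(c) Put \(J=K_I\), \(V=\Phi^{-1}(y\cup J)\) and \(Z=WV\). Then \(V^2=J=KW\). Also \(Z=Z\vee J=Z\cup J\) by Lemma~\ref{lem:saturation}(b). Part (c) of that lemma, with \(A_1=K\), \(A_2=B_1=V\) and \(B_2=W\), gives \(KV\cup Z=KV\vee Z\). Expanding \((W\vee K)(V\cup K)\) in both orders now yields
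\[
Z\vee K=(Z\vee KV)\cup K=Z\cup K.
\]
Hence \((W\cup K)(V\vee K)=(Z\vee J)\cup K=Z\vee K\). Apply \(\Phi\) to this equality.
\end{proof}

We identify the two posets by (a). By (b), the set
\[
\obs\tau(V)=\{e\in\Lambda:VS_e\not\subseteq K\}
\]
is the same whether it is computed in \(S\) or in \(T\).

\subsection{Profiles}

The \emph{profile} of a point \(x\) of \(S\) or \(T\) consists of \(\tau(x)\) and the map \(m_x:K\to K\), \(z\mapsto xz\). An element of \(K\) is determined by this map: if \(x=ex\), \(y=ky\) and \(m_x=m_y\), then \(x=ey=ekx=kx=y\). So points of one semigroup with the same profile are twins, and the profile of \(x\) determines \(\pi(x)\).

Let \(\nu(x)\) be the map \(e\mapsto ex\), restricted to those \(e\in\Lambda\) for which \(ex\) is nonregular. For all other \(e\) we have \(ex=e\pi(x)\). A profile thus amounts to a triple \((\tau,\nu,\pi)\).

Let \(I_1(x)\) be the downward closure of \(\dom\nu(x)\), let \(I_0(x)\) be that of \(\dom\nu(x)\cup\obs\tau(x)\), and put \(I(x)=I_0(x)\cup\down x^\omega\). Note that
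\begin{equation}\label{eq:xK}
xK\subseteq K_I\qquad\text{if }I\supseteq I_1(x)\cup\down x^\omega.
\end{equation}

\begin{lemma}\label{lem:marker}
Let \(u\in S\) and \(x\in T\) have the same \(\tau\) and \(\nu\), and hence the same \(I_1\) and \(I_0\). If \(u^\omega,x^\omega\in I_0\), then \(\pi(u)=\pi(x)\).
\end{lemma}

\begin{proof}
Put \(r=\pi(u)\). By symmetry it is enough to find \(e\in\Lambda\) with \(r=e\pi(x)\). If \(u^\omega\le e\in\dom\nu\), then \(r=\pi(eu)=\pi(ex)=e\pi(x)\). So assume \(u^\omega\notin I_1\), and choose \(e\ge u^\omega\) maximal in \(I_0\). Then \(e\notin I_1\), and there is \(v\in S_e\) with \(uv\notin K\).

\medskip\noindent
\emph{Step 1: if \(u^\omega=e\), then \(x^\omega=e\).}
Put \(W=u\cup K_{I_0\setminus\{e\}}\), \(s=\pi(v)\) and \(J=\bigcup_{k<e}kS\). Then \(\lev W=I_0\) and \(WK=K_{I_0}\). The set
\[
sW=sr\cup J=sr(e\cup J)
\]
is fixed by \(\Phi\), and \(sr\notin vW\). Lemma~\ref{lem:parity}, with \(B=\pi^{-1}(s)\) and \(b=s\), provides \(y\in T\) with \(\pi(y)=s\) and \(sr\cup J\not\subseteq y\Phi(W)\). By Lemma~\ref{lem:saturation}(a), the missing point is \(sr\).

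Choose \(w\in\Phi(W)\) with \(sw=sr\). Then \(\pi(yw)=sr\ne yw\). If \(yw\in K\), then \(yw\in\Phi(W)K=K_{I_0}\), so \(yw\in H_e\), which is impossible. Hence \(yw\notin K\). Since \(\Phi(W\cup K)\equiv x\), Lemma~\ref{lem:classes}(c) gives \(yw=yx\). So \(x^\omega\ge e\), and equality follows from maximality.

\medskip\noindent
\emph{Step 2: \(r=e\pi(x)\).}
Let \(W'=x\cup K_{I_1}\) if \(x^\omega=e\), and \(W'=\{e,x\}\cup K_{I_1}\) otherwise. In the second case \(x^\omega\not\ge e\). With the submonoid \(Q=e\cup eK_{I_1}\) of \(eS\), the set \(eW'\) is \(e\pi(x)Q\) or \(\{e,e\pi(x)\}Q\), respectively. In both cases it is fixed by \(\Phi\).

By \eqref{eq:xK}, Lemma~\ref{lem:classes}(c) applies to \(\Phi^{-1}\) and \(W'\). It gives \(w\in\Phi^{-1}(W')\) with \(wv=uv\). Then \(\pi(ew)=r\) and \(ew\in eW'\). Since \(r\notin K_{I_1}\), either \(r=e\pi(x)\), or \(r=e\) and \(x^\omega\ne e\). Step~1 excludes the latter.
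\end{proof}

\begin{lemma}\label{lem:profiles}
Every profile occurs equally often in \(S\) and in \(T\).
\end{lemma}

\begin{proof}
Define
\[
h(x)=|\{\sigma:\sigma\preceq\tau(x)\}|+\sum_{e\in\dom\nu(x)}|exK|,
\]
where \(\sigma\) runs over the classes of null sets. Suppose that the assertion fails, and choose an offending profile with \((h(x),|I(x)|)\) lexicographically least. We may assume that it occurs more often in \(S\). Let \(u\in S\) have this profile, and put
\[
\begin{gathered}
I=I(u),\qquad I_0=I_0(u),\qquad a=u^\omega,\qquad r=\pi(u),\\
M=\{ku^n:k\in I,\ n\ge0\},\qquad Q=a\cup(aS\setminus H_a).
\end{gathered}
\]
Let \(D_S\) and \(D_T\) consist of the points \(x\) of \(S\) and \(T\), respectively, such that
\begin{equation}\label{eq:D}
x\Lambda\subseteq M,\qquad\tau(x)\preceq\tau(u),\qquad ax\in rQ\ \text{ if }a\notin I_0.
\end{equation}
These conditions depend only on the profile of \(x\), and they imply \(x^\omega\in I\). The set \(D_S\) contains \(u\) and \(I\setminus\{a\}\), so it has level \(I\).

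\medskip\noindent
\emph{The map \(\Phi\) matches the subsets of level \(I\) of \(D_S\) and \(D_T\).}
Let \(\lev W=I\). For \(e\in I\), the set \(eM\) is a submonoid of \(eS\), and \(eW\) contains a unit of \(eS\). So the first condition in \eqref{eq:D} holds throughout \(W\) if and only if \(WK=K_I\) and \(W(eM)=eM\) for all \(e\in I\). The third holds throughout \(W\) if and only if \(WQ=rQ\). These equations are preserved by \(\Phi\).

If \(W\subseteq D_S\), then \(\Phi(W)\equiv\Phi(W\cup K)\). Indeed, Lemma~\ref{lem:classes}(c) treats the multipliers \(y\) with \(y^\omega\in I\). For the other \(y\), both products lie in \(K\) by Lemma~\ref{lem:classes}(b), since \(\obs\tau(u)\subseteq I\). Hence \(\tau(\Phi(W))=\tau(W)\preceq\tau(u)\), and \(\Phi(W)\subseteq D_T\). The converse is proved in the same way.

\medskip\noindent
\emph{All other profiles satisfying \eqref{eq:D} are smaller.}
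Let \(x\) satisfy \eqref{eq:D}. If \(ex\) is nonregular, then \(ex=keu\) for some \(k\in I\), because \(u^2\) is regular. So \(eu\) is nonregular and \(exK\subseteq euK\). Equality here gives \(keu=eu\), that is, \(ex=eu\). Therefore \(h(x)\le h(u)\), with equality only if \(x\) and \(u\) have the same \(\tau\) and \(\nu\).

In that case \(I(x)\subseteq I\). Suppose \(I(x)=I\). If \(a\notin I_0\), then \(x^\omega=a\), and \eqref{eq:D} gives \(\pi(x)=ax=r\). If \(a\in I_0\), then \(\pi(x)=r\) by Lemma~\ref{lem:marker}, which for \(x\in S\) we apply to the identity map of \(\Pow(S)\). Either way, \(x\) has the profile of \(u\).

By minimality there is thus a profile-preserving injection \(D_T\to D_S\) that is not onto. It sends subsets of level \(I\) to subsets of level \(I\), and misses \(D_S\) itself. This contradicts the first part.
\end{proof}

\begin{proposition}\label{prop:comm}
If \(S\) and \(T\) satisfy \eqref{eq:IV}, then \(S\cong T\).
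\end{proposition}

\begin{proof}
Choose a profile-preserving bijection \(g:S\to T\). By Lemma~\ref{lem:saturation}(b),
\[
\Phi(uv\cup K)=\Phi(u\cup K)\Phi(v\cup K)\cup K=g(u)g(v)\cup K.
\]
Also \(m_{g(u)g(v)}=m_{uv}\). So \(g(u)g(v)\) has the profile of \(uv\), and is a twin of \(g(uv)\). The display shows that \(uv\in K\) if and only if \(g(u)g(v)\in K\), and then these two elements are equal. It also shows that two products outside \(K\) coincide exactly when the corresponding products in \(T\) do. Lemma~\ref{lem:twins} applies.
\end{proof}

\section{A commutative counterexample}\label{sec:example}

\subsection{Two multiplication tables}

We start from the tables of Li, Tringali and Wang~\cite[Sections~2--4]{LTW}. Everything in this subsection is due to them, and we recall the argument in the form we need.

Let \(G\) be the Klein four-group. Let \(D_0\) be the disjoint union of the three \(G\)-sets \(G/H\) with \(|H|=2\), and let \(D_1\) consist of a regular orbit and two fixed points. For \(\varepsilon=0,1\), put
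\[
O=\{1,2\}\times G,\quad P^\varepsilon=\{1,2\}\times D_\varepsilon,\quad C^\varepsilon=\{0,1,2\}\times G\times D_\varepsilon.
\]
Define \(O\times P^\varepsilon\to C^\varepsilon\) by
\[
(i,g)\circ(j,d)=
\begin{cases}
(0,g,d)&i=j=1,\\
(0,g,gd)&i=j=2,\\
(j,g,d)&i\ne j.
\end{cases}
\]
Join \(p,p_1\in P^\varepsilon\) when \(t\circ p=t_1\circ p_1\) for some \(t,t_1\in O\). The components of this graph are the sets \(\{1,2\}\times\Delta\) with \(\Delta\) an orbit. Their sizes are \(4,4,4\) for \(\varepsilon=0\), and \(8,2,2\) for \(\varepsilon=1\).

\begin{lemma}\label{lem:tables}
There are bijections \(\psi:2^{P^0}\to2^{P^1}\) and \(\chi:2^{C^0}\to2^{C^1}\), both fixing \(\varnothing\), such that \(\chi(Y\circ X)=Y\circ\psi(X)\) for all \(Y\subseteq O\) and \(X\subseteq P^0\).
\end{lemma}

\begin{proof}
A subgroup of order \(1\), \(2\) or \(4\) has \(6\), \(4\) or \(3\) orbits, respectively, on both \(D_0\) and \(D_1\). So it fixes equally many subsets of each. Hence there is a \(G\)-equivariant bijection \(\eta:2^{D_0}\to2^{D_1}\), which we may take to fix \(\varnothing\). Let \(\psi\) apply \(\eta\) to both slices \(X_1,X_2\) of \(X\).

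For each \(g\), a subset of \(C^0\) has three slices \(Z_0,Z_1,Z_2\). Let \(\chi\) apply \(\eta\) to \(Z_1\) and \(Z_2\). If one of these is empty, apply \(\eta\) to \(Z_0\) too. Otherwise apply to \(Z_0\) a bijection, depending on \(g,Z_1,Z_2\), that sends \(Z_1\cup gZ_2\) to \(\eta(Z_1)\cup g\eta(Z_2)\). For the set \(Y\circ X\), in the first case \(Z_0\) is \(\varnothing\), \(X_1\) or \(gX_2\). In the second the slices are \(X_1\cup gX_2\), \(X_1\), \(X_2\). The identity follows.
\end{proof}

\subsection{The construction}

Take two disjoint copies \(O_j,P_j^\varepsilon,C_j^\varepsilon\) of these sets, for \(j=1,2\). Put
\[
P_j=P_j^0\cup P_j^1,\quad C_j=C_j^0\cup C_j^1\cup\{b_{j0},b_{j1}\},\quad
A_j=O_j\cup\{s_j\},\quad U=(\mathbb Z/2)^2,
\]
where \(b_{j\varepsilon}\) and \(s_j\) are new symbols. With further new symbols, let
\[
\begin{aligned}
A&=A_1\cup A_2\cup P_1\cup P_2\cup U\cup\{w\},\\
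C&=C_1\cup C_2\cup\{o_{11},o_{12},o_{22},c_0,c_1,0\}.
\end{aligned}
\]
For \(\delta\in\mathbb Z/2\), define a commutative multiplication on \(A\cup C\) by
\[
\begin{aligned}
xy&=o_{ij}&&(x\in A_i,\ y\in A_j,\ i\le j),\\
tp&=t\circ p&&(t\in O_j,\ p\in P_j),\\
s_jp&=b_{j\varepsilon}&&(p\in P_j^\varepsilon),\\
s_ju&=b_{ju_j},\quad wu=c_{u_1+u_2+\delta}&&(u=(u_1,u_2)\in U),\\
wx&=w^2=c_0,\quad wy=c_1&&(x\in A_1,\ y\in A_2).
\end{aligned}
\]
All remaining products are \(0\). Every product of three elements is \(0\), so this defines a semigroup \(S_\delta\), of order \(369\).

The parameter \(\delta\) can be changed by flipping either coordinate of \(U\). Lemma~\ref{lem:tables} allows us to flip coordinate \(j\) in any subset that avoids \(A_j\). A subset that meets both \(A_1\) and \(A_2\) needs no flip, because its product with \(w\) already contains \(c_0\) and \(c_1\).

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
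\emph{The semigroups are not isomorphic.}
An isomorphism \(S_0\to S_1\) preserves \(A\), the set of elements that are not products. The elements of \(A\) with nonzero square fall into the classes \(\{w\},A_1,A_2\) according to their squares. So \(w\) and \(c_0\) are fixed. The sets \(A_1,A_2\) are distinguished by their products with \(w\), so each is preserved.

The set \(U\) consists of the elements of square zero that \(w\) does not annihilate. The element \(s_j\) is the only member of \(A_j\) that does not annihilate \(U\). The set \(P_j\) consists of the elements of square zero outside \(U\) that \(s_j\) does not annihilate. All of these are therefore preserved, as is the partition \(\{P_j^0,P_j^1\}\) given by multiplication by \(s_j\).

The two parts cannot be exchanged, since their graphs have different component sizes. Hence every \(b_{j\varepsilon}\) is fixed, and so is every \(u\in U\). But \(w\cdot(0,0)\) is \(c_0\) in \(S_0\) and \(c_1\) in \(S_1\), a contradiction.

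\medskip\noindent
\emph{The power semigroups are isomorphic.}
Define involutions \(\psi_j,\chi_j\) on the subsets of \(A\cup C\). The map \(\psi_j\) exchanges the parts in \(P_j^0\) and \(P_j^1\) by means of \(\psi^{\pm1}\), and flips coordinate \(j\) of the elements of \(U\). The map \(\chi_j\) exchanges the parts in \(C_j^0\) and \(C_j^1\) by means of \(\chi^{\pm1}\), and exchanges \(b_{j0}\) with \(b_{j1}\). Everything else is unchanged. By Lemma~\ref{lem:tables},
\begin{equation}\label{eq:flip}
\chi_j(YX\cap C_j)=Y\psi_j(X)\cap C_j\qquad(Y\subseteq A_j).
\end{equation}
If \(X\) meets \(A\), put
\[
\Phi(X)=
\begin{cases}
\psi_1(X)&\text{if \(X\) avoids \(A_1\)},\\
\psi_2(X)&\text{if \(X\) meets \(A_1\) and avoids \(A_2\)},\\
X&\text{if \(X\) meets both}.
\end{cases}
\]
To a nonempty \(Z\subseteq C\), let \(\Phi\) apply \(\chi_1\) if \(o_{11}\notin Z\). Independently, let it apply \(\chi_2\) if \(o_{12}\in Z\) and \(o_{22}\notin Z\). Then \(\Phi\) is an involution on the nonempty subsets. We compare \(\Phi(XY)\), with \(XY\) computed in \(S_0\), and \(\Phi(X)\Phi(Y)\), computed in \(S_1\).

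Whether a product contains \(0\) or \(o_{ij}\) depends only on which of the sets \(O_j\), \(\{s_j\}\), \(P_j\), \(U\), \(\{w\}\), \(C\) its factors meet. The map \(\Phi\) does not change this.

The part of \(XY\) in \(\{c_0,c_1\}\) comes from \(wY\) if \(w\in X\), and from \(wX\) if \(w\in Y\). If \(Y\) meets \(A_1\) and \(A_2\), then \(wY\) contains both elements in either semigroup. Otherwise \(\Phi\) flips exactly one coordinate on \(Y\cap U\), which compensates for the change of \(\delta\). The same applies to \(X\).

Finally consider the part in \(C_j\). It is empty if neither factor meets \(A_j\), and it is unaffected when \(\psi_{3-j}\) is applied to a factor. If both factors meet \(A_j\), then \(o_{jj}\in XY\), and neither \(\psi_j\) nor \(\chi_j\) is used. Suppose that only \(X\) meets \(A_j\). The part in question is then \((X\cap A_j)Y\cap C_j\), and \(o_{jj}\notin XY\). For \(j=1\), the map \(\psi_1\) is applied to \(Y\) and \(\chi_1\) to \(XY\). For \(j=2\), the map \(\psi_2\) is applied to \(Y\) exactly when \(Y\) meets \(A_1\). This is equivalent to \(o_{12}\in XY\), which is when \(\chi_2\) is applied to \(XY\). In each case \eqref{eq:flip} gives equality.
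\end{proof}

\section{Completion of the classification}\label{sec:completion}

We use Birkhoff's theorem that a finite semigroup satisfying all identities of a finite semigroup \(S\) lies in the pseudovariety generated by \(S\).

In \(N_4\), squares and words of length at least three vanish, while the words \(x\) and \(xy\) are equal to no other word. In \(N_3\), words of length at least three vanish, and the only nontrivial identity with a shorter side is \(xy=yx\). So \(N_4\) generates all finite semigroups with \(x^2=xyz=0\), and \(N_3\) generates all finite commutative semigroups with \(xyz=0\).

The three noncommutative alternatives in the next lemma go back to Golubov and Sapir~\cite{GolubovSapir}. We include a short proof.

\begin{lemma}\label{lem:identities}
If the pseudovariety generated by \(S\) omits \(N_3\) and \(N_4\), then \(S\) satisfies one of \eqref{eq:I}--\eqref{eq:IV}.
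\end{lemma}

\begin{proof}
Some identity of \(S\) fails in \(N_4\). After multiplying by a new variable if necessary, it reads \(xy=v\), where \(v\) is a word other than \(xy\).

If \(v=yx\), then \(S\) is commutative. An element with \(x^2\ne x^{\omega+2}\) would generate a subsemigroup mapping onto \(N_3\), so \eqref{eq:IV} holds. If \(v\) omits \(y\) or \(x\), substitution gives \eqref{eq:II} or \eqref{eq:III}.

Otherwise replace all further variables by \(x\). Now \(v\) contains \(i\ge1\) copies of \(x\) and \(j\ge1\) copies of \(y\), with \(i+j\ge3\). If \(v=x^iy^j\), iterating \(xy=x^{i-1}(xy)y^{j-1}\) gives \eqref{eq:II} when \(j\ge2\), and \eqref{eq:III} when \(i\ge2\).

In the remaining case \(yx\) is a factor of \(v\), so \(xy\JJ yx\) for all \(x,y\in S\). For an idempotent \(e\) and \(z\in eSe\), substituting \((z,e)\) and \((e,z)\) gives \(z=z^i=z^j\). So \(z\) is regular. Since \(S^2=S^3\), every product has the form \(aeb\) with \(e\) idempotent, and \(aeb\JJ ebae\). Thus every product \(z\) is regular. If \(z=zsz\), then \(z\JJ sz^2\), so \(z\JJ z^2\) and \(z\) lies in a subgroup. This is \eqref{eq:I}.
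\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(N_3\in\VV\), then \(\VV\) contains the semigroups of Theorem~\ref{thm:comm}. If \(N_4\in\VV\), it contains the semigroups \(O\cup P^\varepsilon\cup C^\varepsilon\cup\{0\}\) whose nonzero products are given by \(\circ\). Up to reversing the multiplication, these are the examples of~\cite{LTW}. Their graphs distinguish them, and applying \(\psi\) and \(\chi\) to the parts in \(P^0\) and \(C^0\) is an isomorphism of their power semigroups. So (i) implies (ii).

Assume (ii). If each of \eqref{eq:I}--\eqref{eq:IV} failed in some member of \(\VV\), the direct product of four such members would contradict Lemma~\ref{lem:identities}. So (iii) holds. Finally, (iii) implies (i) by Propositions~\ref{prop:noncomm} and~\ref{prop:comm}.
\end{proof}

\begin{corollary}
A pseudovariety is globally determined if and only if the class of its members satisfying \(xyz=0\) is. Whether a finite semigroup generates a globally determined pseudovariety can be decided in polynomial time from its multiplication table.
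\end{corollary}

\begin{proof}
The members satisfying \(xyz=0\) form a pseudovariety, which contains \(N_3\) or \(N_4\) exactly when the original one does. For the second assertion, check \eqref{eq:I}--\eqref{eq:IV} on all pairs of elements. Each of these conditions passes to the generated pseudovariety.
\end{proof}

\end{document}
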